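\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\C{\mathbf{C}}
\newcommand\Q{\mathbf{Q}}
\newcommand\Z{\mathbf{Z}}
\newcommand\PP{\mathbf{P}}
\newcommand\Half{\mathcal{H}}
\newcommand\MM{\mathcal{M}}
\newcommand\Cusp{\mathcal{S}}
\newcommand\EE{\mathcal{E}}
\newcommand\RR{\mathcal{R}}
\newcommand\LL{\mathcal{L}}
\newcommand\NN{\mathcal{N}}
\newcommand\matr[4]{\begin{pmatrix}#1&#2\\ #3&#4\end{pmatrix}}
\newcommand\smatr[4]{\left(\begin{smallmatrix}#1&#2\\ #3&#4\end{smallmatrix}\right)}
\newcommand\meansum{\sideset{}{^*}\sum}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\Imag}{Im}

\begin{document}

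\title{Eisenstein series of weight one and the Farey tessellation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\ell \geq 3$.  By a theorem of Khuri-Makdisi, every modular form of
weight $\geq 2$ on $\Gamma(\ell)$ is a polynomial in the weight~$1$
Eisenstein series on that group.  We give a short proof.  In weight~$2$, a
summation by parts on the Farey tessellation writes an arbitrary cusp form
as a linear combination of products of two such series.  The higher weights
follow from weight~$2$ by Riemann-Roch and Serre duality.  The argument uses
no $L$-functions, no newforms, and no Hecke stability of the algebra
generated by the Eisenstein series.
\end{abstract}

\maketitle

\section{Introduction}
\label{section1}

Let $L \subset \C$ be a lattice, with Weierstrass functions $\wp$ and
$\zeta$, and embed $E = \C/L$ in the plane by $(x,y) = (\wp, \wp'/2)$.
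Three numbers $\alpha,\beta,\gamma \in \C - L$ with sum zero give three
collinear points of $E$.  By the addition formulas
(see~\cite{Chandrasekharan}), the slope $\lambda$ of their line satisfies
\begin{equation}
\label{addition}
\lambda = -\zeta(\alpha)-\zeta(\beta)-\zeta(\gamma),
\qquad
\lambda^2 = \wp(\alpha)+\wp(\beta)+\wp(\gamma).
\end{equation}
If the points are $\ell$-torsion and $L$ varies, then $\lambda$ and
$\lambda^2$ are Eisenstein series of weights $1$ and~$2$ on $\Gamma(\ell)$.
Khuri-Makdisi~\cite{KM} studied the algebra $\RR_\ell$ generated by these
slopes, the coordinates of the torsion points, and the coefficients of the
cubic.  His main theorem (Theorem~5.1 of~\cite{KM}) is that every modular
form of weight $\geq 2$ on $\Gamma(\ell)$ lies in $\RR_\ell$.  He also
showed that for $\ell \geq 3$, the weight~$1$ Eisenstein series suffice to
generate $\RR_\ell$.  In this article we reprove both statements over $\C$
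(Theorem~\ref{main}).

The proof in~\cite{KM}, which is the only earlier proof of the full
statement that we know, has two stages, each carried out in weights $2$
and~$3$.  The first shows that the trace from level $n\ell$ to level $\ell$
of a product of two Eisenstein series lies in $\RR_\ell$.  This takes a
Fourier duality for the Weil pairing, an induction that raises and lowers
the level, and a division into cases.  The second stage passes to a newform,
applies the Rankin-Selberg method, and invokes nonvanishing theorems for
twisted $L$-functions at the center and at the edge of the critical strip.
We need neither stage.

In Section~\ref{section2}, we write the $n$th coefficient of a product of
two weight~$1$ Eisenstein series as a signed count of integral matrices of
determinant~$n$.  In Section~\ref{section3}, we weight these counts by
integrals of a given cusp form $f$ of weight~$2$.  The sum telescopes
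(Lemma~\ref{telescope}), and yields a combination of products whose $n$th
coefficient is the period of $T_nf$ along any prescribed closed path.  The
first Fourier coefficient $a_1$ is a linear combination of periods, and
$a_1(T_nf) = a_n(f)$, so $f$ is itself a combination of products.  In
Section~\ref{section4}, we deduce all higher weights from weight~$2$.  Apart
from textbook facts on elliptic functions and modular curves, we quote only
Hecke's description of the Eisenstein series in weights $1$ and~$2$, the
Riemann-Roch theorem, and Serre duality.

The closest precedent for Section~\ref{section3} is the work of Borisov and
Gunnells on $\Gamma_1(\ell)$.  Building on the modular symbols of
Manin~\cite{Manin} and the universal Fourier expansions of
Merel~\cite{Merel}, they show by a computation with $q$-expansions that
$\sum_n (\int_0^{i\infty} T_nf)\,q^n$ is a combination of products of
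weight~$1$ Eisenstein series, modulo Eisenstein series of weight~$2$
(Theorem~4.8 of~\cite{BG}).  We owe to them the idea of comparing products
with such a series.  Their path is fixed, and they obtain just the forms
with nonzero central $L$-value.  Our Proposition~\ref{periods} is an exact
version for $\Gamma(\ell)$ in which the path is arbitrary, and this freedom
is what removes eigenforms and $L$-values from the argument.  The result of
Borisov and Gunnells has since been interpreted as a theta lift by
Bergeron, Charollois, and Garc\'{\i}a~\cite{BCG} and by
Branchereau~\cite{Branchereau}; the latter describes the coefficients as
intersection numbers, and our signs can be read in the same way.  For the
Rankin-Selberg approach to products of Eisenstein series, see
also~\cite{KMRaji,DicksonNeururer,RaumXia}.

Weight~$3$ receives a separate treatment in~\cite{KM}, as do the higher
weights on $\Gamma_1(\ell)$ in~\cite{BGhigher}.  We avoid this by means of
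Green's $H^0$ lemma~\cite{Green}, whose brief proof for curves we include.
The point is to apply the lemma to \emph{all} forms of weight~$1$, cusp
forms included, and then to eliminate the cusp forms by a second use of the
result in weight~$2$.

\section{Eisenstein series and signed counts of matrices}
\label{section2}

Unless we say otherwise, $\ell \geq 3$.  Write $\Gamma = \Gamma(\ell)$ and
$\Gamma(1) = SL(2,\Z)$, and let $\Cusp_j \subset \MM_j$ be the spaces of cusp
forms and of modular forms of weight~$j$ on $\Gamma$.  For $\tau$ in the
upper half plane $\Half$, put $q = e^{2\pi i\tau/\ell}$, and let $a_n(f)$ be
the coefficient of $q^n$ in $f$.  A product or power of spaces of forms
means the span of the corresponding products of their elements.

\begin{definition}
\label{ring}
Let $L = \Z + \Z\tau$, and put $\eta(\omega) = \zeta(z+\omega)-\zeta(z)$ for
$\omega \in L$.  If $P \in E[\ell] - \{0\}$ is represented by
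$\alpha = (u\tau+v)/\ell$, define
\begin{equation}
\lambda_P = -\zeta(\alpha) + \frac{u\,\eta(\tau) + v\,\eta(1)}{\ell},
\qquad x_P = \wp(\alpha), \qquad y_P = \wp'(\alpha)/2,
\end{equation}
and set $\lambda_0 = 0$.  By~\eqref{addition}, the line through nonzero
points $P,Q,R \in E[\ell]$ with $P+Q+R=0$ has slope
$\lambda_P+\lambda_Q+\lambda_R$.  Following~\cite{KM}, for any $\ell \geq 1$
we let $\RR_\ell$ be the $\C$-algebra generated by these slopes, all the
$x_P$ and $y_P$, and the two coefficients of the Weierstrass equation of
$E$.
\end{definition}

We recall the following from Hecke~\cite{Hecke1,Hecke2}.  As functions of
$\tau$, the $\lambda_P$, $x_P$, and $y_P$ are modular forms on $\Gamma$ of
weights $1$, $2$, and~$3$.  The spaces $\EE_1$ and $\EE_2$ of holomorphic
Eisenstein series in weights $1$ and~$2$ are spanned by the $\lambda_P$ and
the $x_P$, respectively, and
\begin{equation}
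\label{decomposition}
\MM_1 = \EE_1 \oplus \Cusp_1, \qquad \MM_2 = \EE_2 \oplus \Cusp_2.
\end{equation}

\begin{proposition}
\label{eisenstein}
The slopes span $\EE_1$, and $\EE_2 \subset \EE_1^2$.
\end{proposition}
\begin{proof}
We have $\sum_{Q \neq 0} \lambda_Q = 0$ because $\lambda_{-Q} = -\lambda_Q$,
and $\sum_{Q \neq 0} x_Q = 0$ because this sum is a form of weight~$2$ on
$\Gamma(1)$.  Fix $P \neq 0$.  As $Q$ runs over the $\ell^2-2$ points of
$E[\ell] - \{0,-P\}$, so does $R = -P-Q$.  Hence, using~\eqref{addition},
\begin{gather*}
\sum_Q (\lambda_P+\lambda_Q+\lambda_R) = \ell^2\lambda_P,\\
\sum_Q (\lambda_P+\lambda_Q+\lambda_R)^2 = \sum_Q (x_P+x_Q+x_R)
   = (\ell^2-4)\,x_P.
\end{gather*}
Both assertions follow, since $\ell \geq 3$.
\end{proof}

For the cusp forms, we use another well-known spanning set of $\EE_1$ (see,
e.g., \cite{Brunault}), whose $q$-expansions are more symmetric.

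\begin{definition}
For $r,s \in \Z/\ell\Z$, let
\begin{equation}
G_{r,s} = c_{r,s} +
  \sum_{\substack{(m,n) \equiv (r,s) \bmod \ell\\ mn>0}} \sgn(m)\, q^{mn},
\end{equation}
where $c_{r,0} = c_{0,r} = \frac12 - \frac{r}{\ell}$ for $0<r<\ell$, and all
other $c_{r,s}$ are zero.  For any matrix $A = \smatr abcd$ with entries in
$\Z/\ell\Z$, put
\begin{equation}
\Pi(A) = G_{a,d}\,G_{c,-b}.
\end{equation}
\end{definition}

\begin{lemma}
\label{qexpansion}
Each $G_{r,s}$ belongs to $\EE_1$.  Hence each $\Pi(A)$ belongs to $\EE_1^2$.
\end{lemma}
\begin{proof}
We use Legendre's relation $\eta(\tau) = \tau\eta(1) - 2\pi i$ and the
classical expansions
\begin{gather*}
\zeta(z) = \eta(1)z
    + \lim_{K\to\infty}\sum_{|k|\leq K} \pi\cot\pi(z+k\tau),\\
-\pi\cot\pi z
    = \pm 2\pi i\Bigl(\frac12 + \sum_{n\geq1} e^{\pm 2\pi inz}\Bigr)
    \quad\text{for } \pm\Imag z>0.
\end{gather*}
Let $P \neq 0$ be represented by $(u\tau+v)/\ell$ with $0 \leq u<\ell$, and
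put $w = e^{2\pi iv/\ell}$.  Writing $m = u+k\ell$, we get
\[
\frac{\lambda_P}{2\pi i}
  = c + \sum_{m \equiv u,\ mn>0} \sgn(m)\,w^n q^{mn}.
\]
Here $c = \frac12-\frac u\ell$ if $u>0$, while
$c = \frac{1+w}{2(1-w)} = \sum_{s=1}^{\ell-1}(\frac12-\frac s\ell)w^s$ if
$u=0$.  Thus $\lambda_P = 2\pi i\sum_{s \bmod \ell} w^s G_{u,s}$.  This also
holds for $P=0$, where both sides vanish.  Now apply Fourier inversion
in~$v$.
\end{proof}

The next convention lets us treat the constants $c_{r,s}$ on the same footing
as the other coefficients.

\begin{definition}
\label{meansum}
For an integral matrix $B = \smatr abcd$, put
$\|B\| = \max(|a|,|b|,|c|,|d|)$ and
\begin{equation}
\label{epsilon}
\epsilon(B) = \tfrac14(\sgn a+\sgn d)(\sgn c-\sgn b).
\end{equation}
Consider a sum indexed by integral matrices $B$.  If its partial sums over
$\|B\| \leq N$, for $N = 1,2,\dots$, form an eventually periodic sequence,
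we write $\sum^*$ for the mean of that sequence over a period.  This
operation is linear in the summand.
\end{definition}

\begin{proposition}
\label{count}
\begin{enumerate}
\item
For every $n \geq 1$,
\begin{equation}
\label{coefficient}
a_n(\Pi(A)) = \meansum_{B \equiv A,\ \det B=n} \epsilon(B).
\end{equation}
\item
Extend $\sgn$ to $\PP^1(\Q)$ by $\sgn\infty = \sgn 0 = 0$.  If $\det B>0$,
then
\begin{equation}
\label{difference}
\epsilon(B) = \tfrac12\bigl(\sgn(B^{-1}0) - \sgn(B^{-1}\infty)\bigr).
\end{equation}
\item
If $\epsilon(B) \neq 0$ and $\|B\|>\det B$, then some entry of $B$ is zero.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) For $N \geq n$, consider the polynomial
\[
G^{(N)}_{r,s} = \sum_{\substack{(m,m') \equiv (r,s)\\ |m|,|m'| \leq N}}
     \frac{\sgn m+\sgn m'}{2}\,q^{mm'}.
\]
Its coefficients of $q,\dots,q^n$ are those of $G_{r,s}$.  Its constant term
is periodic in $N$ with mean $c_{r,s}$: indeed, for $0<r<\ell$, the sum of
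$\sgn m$ over $m \equiv r$, $|m| \leq N$, has period $\ell$ and mean
$((\ell-r)-r)/\ell$, while for $r=0$ it vanishes.  The $N$th partial sum
in~\eqref{coefficient} is the coefficient of $q^n$ in
$G^{(N)}_{a,d}\,G^{(N)}_{c,-b}$.  Since $n \geq 1$, this coefficient is an
affine function of the two constant terms, so its mean is $a_n(\Pi(A))$.

(2) If $\sgn a \neq \sgn d$, then $ad \leq 0$, and so $bc<0$.  Hence
$(\sgn a-\sgn d)(\sgn b+\sgn c)$ is always zero.  Subtracting a quarter of it
from~\eqref{epsilon} gives $\epsilon(B) = \frac12(\sgn(cd)-\sgn(ab))$.
Finally, $B^{-1}0 = -b/a$ and $B^{-1}\infty = -d/c$.

(3) If $\epsilon(B) \neq 0$ and no entry is zero, then $ad>0>bc$, so
$\det B = |ad|+|bc| > \|B\|$.
\end{proof}

\section{Periods, Hecke operators, and the forms of weight $2$}
\label{section3}

We prove in this section that $\EE_1^2 = \MM_2$.  Fix $f \in \Cusp_2$, and let
$F$ be a primitive of $f$ on $\Half$.  For $\gamma \in \Gamma$, the period
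\begin{equation}
\label{Fperiod}
\per(f,\gamma) = F(\gamma z)-F(z)
\end{equation}
is independent of $z$.  It vanishes for parabolic $\gamma$, because $f$ is a
cusp form.

The Farey tessellation of $\Half$ consists of the $\Gamma(1)$-translates of
the ideal triangle with vertices $0,1,\infty$ and center
$\rho = e^{\pi i/3}$.  Its oriented edges are the geodesics $g0 \to g\infty$,
one for each $g \in \Gamma(1)/\{\pm1\}$.  The triangles to the right and to
the left of this edge have centers $g\rho$ and $g(\rho-1)$.  Replacing $g$ by
$g\sigma$, where $\sigma = \smatr0{-1}10$, reverses the edge.  For
$h \in \Gamma(1)$, the triangles with vertex $h\infty$ have centers
$h(\rho+k)$ with $k \in \Z$, and $F(h(\rho+k))$ depends only on $k$
modulo~$\ell$.

\begin{definition}
For $g,h \in \Gamma(1)$, define the jump of $F$ across an edge, and the mean
of $F$ around a vertex, by
\begin{equation}
p(g) = F(g\rho)-F(g(\rho-1)),
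\qquad
\Phi(h\infty) = \frac1\ell\sum_{k \bmod \ell} F(h(\rho+k)).
\end{equation}
By~\eqref{Fperiod}, $p$ is a function on
$\Gamma\backslash\Gamma(1) = SL(2,\Z/\ell\Z)$, and $\Phi$ is a function on
$\PP^1(\Q)$ satisfying
\begin{equation}
\label{Phiperiod}
\Phi(\gamma x)-\Phi(x) = \per(f,\gamma)
\quad\text{for } \gamma \in \Gamma.
\end{equation}
\end{definition}

The following lemma is the one computation on which the proof rests.

\begin{lemma}
\label{telescope}
Let $M$ be an integral matrix with $\det M>0$.  Then
\begin{equation}
\label{telescopeformula}
\frac14 \meansum_{B \in \Gamma(1)M} p(MB^{-1})\,\epsilon(B)
   = \Phi(M\infty)-\Phi(M0).
\end{equation}
\end{lemma}
\begin{proof}
Write $B = g^{-1}M$, and call $\|B\|$ the height of the edge
$g0 \to g\infty$; it does not depend on the orientation.  Put
$\chi(x) = \sgn(M^{-1}x)$, so that
$\epsilon(B) = \frac12(\chi(g0)-\chi(g\infty))$ by~\eqref{difference}.  Take
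$N \geq \det M$, and let $\Sigma_N$ be the $N$th partial sum of the left side
of~\eqref{telescopeformula}, including the factor $\frac14$.  Collecting the
terms $\pm g$, $\pm g\sigma$ gives
\[
\Sigma_N = \frac12 \sum_{\substack{x \to y\\ \text{height} \leq N}}
       F(z_{x \to y})\,\bigl(\chi(x)-\chi(y)\bigr),
\]
where the sum is over oriented edges, and $z_{x \to y}$ is the center of the
triangle to the right of the edge.  The three edges having a given triangle
to their right form a cycle, along which the differences $\chi(x)-\chi(y)$
add up to zero.  Grouping the terms by the center $z$, we therefore obtain
\begin{equation}
\label{byparts}
\Sigma_N = \frac12 \sum_z F(z)
   \sum_{\substack{z_{x \to y}=z\\ \text{height}>N}}
       \bigl(\chi(y)-\chi(x)\bigr).
\end{equation}
If an edge contributes to an inner sum, then $g^{-1}M$ has a zero entry, by
part~(3) of Proposition~\ref{count}.  This says that $M\infty$ or $M0$ is an
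endpoint of the edge.  They are not both endpoints, since
$\chi(M\infty) = \chi(M0) = 0$.  We treat the two kinds of edges separately.

Write $M = h\smatr ab0d$ with $h \in \Gamma(1)$ and $a,d>0$; note that
$a,d \leq N$.  The edges at $M\infty = h\infty$ join this point to the points
$h(k)$, for $k \in \Z$.  The $k$th edge has $B = \smatr a{b-kd}0d$, so its
height exceeds $N$ exactly when $|kd-b|>N$.  Moreover,
$\chi(h(k)) = \sgn(kd-b)$.  Let $t_k = \sgn(kd-b)$ if $|kd-b|>N$, and
$t_k=0$ otherwise.  The triangle with center $h(\rho+k)$ lies to the right of
$h(k) \to h\infty \to h(k+1)$, and these two edges contribute $t_{k+1}-t_k$
to its inner sum.  The sequence $t_k$ rises from $-1$ to $1$ in two unit
steps, so the edges at $M\infty$ contribute to~\eqref{byparts} a total of
\[
\tfrac12\bigl(F(h(\rho+k_-)) + F(h(\rho+k_+))\bigr),
\qquad
k_- = \Bigl\lfloor\frac{b-N-1}{d}\Bigr\rfloor,\quad
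k_+ = \Bigl\lfloor\frac{b+N}{d}\Bigr\rfloor.
\]
As $N$ runs through $d\ell$ consecutive integers, each of $k_-$ and $k_+$
meets every class modulo $\ell$ exactly $d$ times.  This contribution is
therefore periodic in $N$, with mean $\Phi(M\infty)$.

Replacing $M$ by $M\sigma$ preserves heights, changes $\chi$ to $-\chi$, and
exchanges $M\infty$ with $M0$.  So the contribution of the edges at $M0$ is
periodic with mean $-\Phi(M0)$.
\end{proof}

We will sum~\eqref{telescopeformula} over the matrices defining a Hecke
operator.  The definition and lemma below are standard (compare Section~3.3
of~\cite{Shimura}).  We include the details because $n$ need not be prime
to~$\ell$.

\begin{definition}
For $n \geq 1$, let $\Delta_n$ be the set of integral matrices of
determinant~$n$ that are congruent to $\smatr100n$ modulo~$\ell$.  It is
stable under multiplication by $\Gamma$ on either side, so it defines an
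operator on $\Cusp_2$:
\begin{equation}
T_nf = \sum_{M \in \Gamma\backslash\Delta_n} f|M,
\qquad\text{where } (f|M)(z)\,dz = f(Mz)\,d(Mz).
\end{equation}
\end{definition}

\begin{lemma}
\label{hecke}
For all $n \geq 1$, we have $a_1(T_nf) = a_n(f)$.
\end{lemma}
\begin{proof}
Write $M \in \Delta_n$ as $h\smatr a{b'}0d$, with $h \in \Gamma(1)$, $a>0$,
and $ad=n$.  The only freedom is to replace $h$ by $h\smatr1k01$ and $b'$ by
$b'-kd$.  The congruence on the first column of $M$ shows that $a$ is prime
to $\ell$ and that $h \equiv \smatr{a^{-1}}{*}0a$.  Exactly one class of $k$
modulo $\ell$ makes $h$ diagonal modulo~$\ell$, and then $b' = b\ell$, with
$b$ determined modulo~$d$.  Hence, choosing $h_a \in \Gamma(1)$ congruent to
$\smatr{a^{-1}}00a$, with $h_1=1$, we obtain as representatives for
$\Gamma\backslash\Delta_n$ the matrices $h_a\smatr a{b\ell}0d$ with $ad=n$,
$a>0$, $(a,\ell)=1$, and $0 \leq b<d$.  Summing over $b$ gives
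\[
T_nf = \sum_{ad=n,\ (a,\ell)=1} a \sum_{m \geq 1} a_{md}(f|h_a)\,q^{am}.
\]
Only $a=m=1$ contributes to the coefficient of $q$.
\end{proof}

\begin{proposition}
\label{periods}
For $h \in \Gamma(1)$, define an element of $\EE_1^2$ by
\begin{equation}
\label{theta}
\Theta(h) = \frac14 \sum_{g \in SL(2,\Z/\ell\Z)}\ \sum_{t \in \Z/\ell\Z}
      p(g)\;\Pi\Bigl(g^{-1}\matr100t h\Bigr).
\end{equation}
Given $\gamma \in \Gamma$, choose a path of Farey edges $h_i0 \to h_i\infty$
from $\infty$ to $\gamma\infty$, and put $\Theta_\gamma = \sum_i\Theta(h_i)$.
Then
\begin{equation}
\label{thetaperiod}
a_n(\Theta_\gamma) = \per(T_nf,\gamma) \quad\text{for all } n \geq 1.
\end{equation}
\end{proposition}
\begin{proof}
Such a path exists by the Euclidean algorithm.  Apply~\eqref{coefficient} to
each term of~\eqref{theta}; by comparing determinants, only $t \equiv n$
contributes.  Thus $4a_n(\Theta(h))$ is the sum $\sum^* p(g)\epsilon(B)$ over
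the pairs $(\Gamma g,B)$ with $gBh^{-1} \in \Delta_n$.  Fix representatives
$M$ for $\Gamma\backslash\Delta_n$.  For each pair, there is a unique choice
of $g$ in its coset for which $gBh^{-1}$ is one of these representatives.
Hence, by Lemma~\ref{telescope} for the matrices $Mh$,
\begin{equation}
\label{unfold}
\begin{split}
a_n(\Theta(h))
 &= \sum_M \frac14 \meansum_{B \in \Gamma(1)Mh} p(MhB^{-1})\,\epsilon(B)\\
 &= \sum_M \bigl(\Phi(Mh\infty)-\Phi(Mh0)\bigr).
\end{split}
\end{equation}
Adding along the path gives
$a_n(\Theta_\gamma) = \sum_M(\Phi(M\gamma\infty)-\Phi(M\infty))$.  Write
$M\gamma = \gamma_MM'$, where $\gamma_M \in \Gamma$ and $M \mapsto M'$ permutes
the representatives.  Using first~\eqref{Phiperiod} and
then~\eqref{Fperiod}, we get
\[
a_n(\Theta_\gamma) = \sum_M \per(f,\gamma_M)
   = \sum_M \bigl(F(M\gamma z)-F(Mz)\bigr).
\]
This is $\per(T_nf,\gamma)$, because $\sum_M F(Mz)$ is a primitive of $T_nf$.
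\end{proof}

\begin{theorem}
\label{weighttwo}
For $\ell \geq 3$, we have $\EE_1^2 = \MM_2$.
\end{theorem}
\begin{proof}
If all the periods of a form in $\Cusp_2$ vanish, then its primitive is a
holomorphic function on the compact curve $X(\ell)$, and so the form is zero.
Hence the functionals $\per(\,\cdot\,,\gamma)$ span the dual of the
finite-dimensional space $\Cusp_2$.  In particular, we can write
$a_1 = \sum_\gamma c_\gamma\per(\,\cdot\,,\gamma)$ on $\Cusp_2$, with finitely
many $\gamma \in \Gamma$ and $c_\gamma \in \C$.  By
Proposition~\ref{periods} and Lemma~\ref{hecke}, for every $n \geq 1$,
\[
a_n\Bigl(\sum_\gamma c_\gamma\Theta_\gamma\Bigr)
  = \sum_\gamma c_\gamma\per(T_nf,\gamma) = a_1(T_nf) = a_n(f).
\]
A constant modular form of weight~$2$ is zero, so
$f = \sum_\gamma c_\gamma\Theta_\gamma \in \EE_1^2$.  Since $f \in \Cusp_2$ was
arbitrary, the theorem follows from~\eqref{decomposition} and
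Proposition~\ref{eisenstein}.
\end{proof}

\begin{remark}
The normalizations can be tested by hand.  The proof of~\eqref{unfold}
applies equally to any $\Gamma$-invariant function $F$ on the set of centers.
Take $\ell=3$, let $F$ be the indicator function of $\Gamma\rho$, and let
$h = \smatr1{-1}01$.  Then~\eqref{theta} reduces to $2G_{1,0}G_{1,1}$, and
\eqref{unfold} says that its $n$th coefficient is $\frac13\sum_{d|n}d$ for
$n \equiv 1 \pmod 3$, and zero otherwise.  This agrees with
\[
2\bigl(\tfrac16+q^3+q^9+\cdots\bigr)\bigl(q+q^4+2q^7+2q^{13}+\cdots\bigr)
   = \tfrac13\bigl(q+7q^4+8q^7+18q^{10}+\cdots\bigr).
\]
\end{remark}

\section{Passage from weight $2$ to all higher weights}
\label{section4}

No further identities between Eisenstein series are needed.  The remaining
tool is the following case of Green's $H^0$ lemma (Section~4.e
of~\cite{Green}).  The proof is his argument by duality and general points,
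written out without Koszul cohomology.

\begin{lemma}
\label{green}
Let $X$ be a compact connected Riemann surface with canonical bundle $\Omega$,
and let $\LL,\NN$ be line bundles on $X$.  Assume that $\LL$ has no base
points, and that
\begin{equation}
\label{greenbound}
h^0(\Omega\otimes\LL\otimes\NN^{-1}) \leq h^0(\LL)-2.
\end{equation}
Then the multiplication map
$H^0(\LL)\otimes H^0(\NN) \to H^0(\LL\otimes\NN)$ is surjective.
\end{lemma}
\begin{proof}
Let $m = h^0(\LL)$, and take $m$ general points $z_1,\dots,z_m \in X$.  Then
$H^0(\LL)$ has a basis $w_1,\dots,w_m$ with $w_i(z_k)=0$ for $k \neq i$.
Also, by~\eqref{greenbound}, no nonzero holomorphic section of
$\Omega\otimes\LL\otimes\NN^{-1}$ vanishes at $m-2$ of these points.

Take a linear functional on $H^0(\LL\otimes\NN)$ that kills all products.  By
Serre duality, it is given by integration against a smooth $(0,1)$-form
$\varphi$ with values in $\Omega\otimes\LL^{-1}\otimes\NN^{-1}$.  Each
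$w_i\varphi$ pairs to zero with $H^0(\NN)$.  So, again by Serre duality,
$w_i\varphi = \bar\partial u_i$ for a smooth section $u_i$ of
$\Omega\otimes\NN^{-1}$.  For $i \neq k$, the section $w_iu_k-w_ku_i$ of
$\Omega\otimes\LL\otimes\NN^{-1}$ is killed by $\bar\partial$ and vanishes at
$m-2$ of our points, so it is zero.  As the $w_i$ have no common zero, the
quotients $u_i/w_i$ patch together to a global smooth section $u$ with
$\bar\partial u = \varphi$.  Hence the functional is zero.
\end{proof}

\begin{theorem}[Khuri-Makdisi]
\label{main}
For every $\ell \geq 1$ and $j \geq 2$, we have $\MM_j \subset \RR_\ell$.  If
$\ell \geq 3$, then in fact $\MM_j = \EE_1^j$ for all $j \geq 2$, and
\begin{equation}
\label{structure}
\RR_\ell = \C[\EE_1] = \C \oplus \EE_1 \oplus \bigoplus_{j \geq 2}\MM_j.
\end{equation}
Thus the full ring of modular forms on $\Gamma(\ell)$ is
$\RR_\ell \oplus \Cusp_1$.
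\end{theorem}
\begin{proof}
The cases $\ell \leq 2$ are classical: the ring of modular forms is generated
by the two Weierstrass coefficients when $\ell=1$, and by the $x_P$ when
$\ell=2$.

Let $\ell \geq 3$.  Let $X = X(\ell)$ have genus $g_X$ and $\kappa$ cusps;
then $\kappa \geq 4$.  The group $\Gamma$ is torsion-free and its cusps are
regular, so $\MM_j = H^0(X,\LL^{\otimes j})$ for a line bundle $\LL$ of degree
$g_X-1+\kappa/2$ (see Sections 1.6 and 2.4--2.6 of~\cite{Shimura}).  The
bundle $\LL^{\otimes2}$ has degree at least $2g_X$, and hence has no base
points.  Since $\MM_2 = \EE_1^2$ by Theorem~\ref{weighttwo}, $\LL$ has no base
points either.  The Riemann-Roch theorem gives
\[
h^0(\LL) - h^0(\Omega\otimes\LL^{-1}) = \kappa/2 \geq 2.
\]
This is~\eqref{greenbound} for $\NN = \LL^{\otimes2}$.  It also
gives~\eqref{greenbound} for $\NN = \LL^{\otimes j}$ with $j \geq 3$, because
then $\Omega\otimes\LL\otimes\NN^{-1}$ has negative degree.  So
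Lemma~\ref{green} yields $\MM_{j+1} = \MM_1\MM_j$ for all $j \geq 2$.

We now prove $\MM_j = \EE_1^j$ by induction, starting from
Theorem~\ref{weighttwo}.  If this holds for some $j \geq 2$, then
\[
\MM_{j+1} = \MM_1\EE_1^j = (\MM_1\EE_1)\,\EE_1^{j-1}
   \subset \MM_2\,\EE_1^{j-1} = \EE_1^{j+1} \subset \MM_{j+1}.
\]
Finally, the generators of $\RR_\ell$ in weight~$1$ span $\EE_1$, by
Proposition~\ref{eisenstein}, and its other generators are modular forms of
weight $\geq 2$.  This proves~\eqref{structure}, and the last assertion
follows from~\eqref{decomposition}.
\end{proof}

\end{document}
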